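\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pb}{\overline{\Psi}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{The primes at which a Weyl module is reducible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi, Guralnick and Nakano classified the Weyl modules that are irreducible over every field. They showed that any other Weyl module of a simple group of rank $n$ is reducible in some characteristic $p\le 2n+1$. We give a criterion for irreducibility in each individual characteristic, uniform in the root system. In good characteristic it is the vanishing of an explicit, piecewise quadratic function of the highest weight. Bad primes require one further condition. We also lower the bound $2n+1$ to $\max(3,n)$ apart from two families, and to $3$ for the exceptional groups apart from three modules.
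\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split, simple, simply connected group over $\ZZ$ of rank $n$, with root system $\Phi$. Each dominant weight $\la$ gives a representation $V(\la)$ over $\ZZ$, whose base change to a field $k$ is the Weyl module $V(\la)\ot k$. This module is irreducible unless the characteristic of $k$ lies in a certain finite set of primes $R(\la)$.

Confirming a conjecture of Gross, Garibaldi, Guralnick and Nakano \cite[Th.~1.1]{GGN} proved that $R(\la)$ is empty exactly when $\la$ is minuscule (we count $0$ as minuscule) or is the highest root of $E_8$. In all other cases they showed that it contains a prime $p\le 2n+1$. Their theorem leads to the question: \emph{which primes belong to $R(\la)$?}

Jantzen's sum formula decides this for any given $\la$ and $p$. However, it is an alternating sum of characters whose length grows with $\la$, and whose terms cancel irregularly. In type $A$, Jantzen turned it into an explicit criterion \cite[II.8.21]{Jan}. The scarcity of such criteria for other groups is noted in \cite[Remark 3.2]{GGN}. Our main result is that, for every root system, the formula can be replaced in good characteristic by a quadratic equation for each power of $p$.

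To write the equation down, let $\mu$ be a point of the open dominant chamber in $\EE=\RR\Phi$, and put
\[
N_\alpha=\ip{\mu}{\alpha^\vee},\qquad \Psi=\{\alpha\in\Phi : N_\alpha\in\ZZ\},\qquad \Pb=\Phi\cap\RR\Psi .
\]
Let $\Psi_1,\dots,\Psi_r$ be the irreducible components of $\Psi$. Write $\mu=\mu_0+\mu_1+\dots+\mu_r$ with $\mu_0\perp\Psi$ and $\mu_i\in\RR\Psi_i$. For $\alpha\in\Phi\setminus\Pb$, let $j_\alpha$ be the largest integer dividing the image of $\alpha^\vee$ in the lattice $\ZZ\Phi^\vee/(\ZZ\Phi^\vee\cap\RR\Psi)$, and let
\[
\kappa_\alpha=1+\tfrac12\sum_{\gamma\in\Psi^+}\ip{\alpha}{\gamma^\vee}\ip{\gamma}{\alpha^\vee}.
\]
Put $\Bb_2(t)=\{t\}^2-\{t\}+\frac16$, where $\{t\}$ is the fractional part of $t$. Define
\begin{equation}\label{delta}
\delta(\mu)=\sum_{i=1}^r a_i|\mu_i|^2+\sum_{\alpha\in\Phi^+\setminus\Pb}\frac1{2j_\alpha}\Bigl(c_\alpha\bigl(\ip{\mu_0}{\alpha^\vee}^2-\Bb_2(N_\alpha)\bigr)-N_\alpha+\frac{\kappa_\alpha}{6}\Bigr).
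\end{equation}
Here $a_i$ and $c_\alpha$ are constants that depend only on the subsystem $\Psi$ of $\Phi$. They are given explicitly in \eqref{c.def} and \eqref{a.def}. For use at bad primes we also define
\begin{equation}\label{eps}
\varepsilon(\mu)=-\sum_{\alpha\in\Pb^+\setminus\Psi}\ \sum_{0<m<N_\alpha}\ \prod_{\beta\in\Pb^+}\ip{\mu-m\alpha}{\beta^\vee},
\end{equation}
where $m$ runs over integers.

\begin{thm}\label{MT}
The functions $\delta$ and $\varepsilon$ are nonnegative. Let $\la$ be a dominant weight and $k$ a field of characteristic $p>0$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $p$ is good for $G$, then $V(\la)\ot k$ is irreducible if and only if
\[
\delta\bigl((\la+\rho)/q\bigr)=0\qquad\text{for } q=p,p^2,p^3,\dots.
\]
\item For arbitrary $p$, the module $V(\la)\ot k$ is irreducible if and only if both $\delta$ and $\varepsilon$ vanish at $(\la+\rho)/q$ for $q=p,p^2,p^3,\dots$.
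\end{enumerate}
\end{thm}

The conditions hold automatically once $q\ge\ip{\la+\rho}{\alpha^\vee}$ for all roots $\alpha$. The constants in \eqref{delta} are independent of $\la$ and $p$. So for each $G$, one finite list of quadratic expressions decides irreducibility for all weights in all good characteristics. Two of these are written out in \S\ref{comp.sec}.

The extra condition $\varepsilon=0$ is less explicit. It says that a Jantzen sum for the subsystem $\Pb$ vanishes. Proposition \ref{classical} makes it combinatorial for components of classical type, and hence for all classical $G$. For components of exceptional type we leave it as the finite sum \eqref{eps}.

Our second result concerns the least element $p(\la)$ of $R(\la)$.

\begin{thm}\label{least}
Suppose that $\la$ is neither minuscule nor the highest root of $E_8$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item If $G$ has type $A_n$ or $B_n$ with $n\ge2$ and $\la=\omega_1+\omega_n$, then $p(\la)$ is the least prime factor of $n+1$ or $2n+1$, respectively. In all other cases $p(\la)\le\max(3,n)$. (We regard $C_2$ as $B_2$.)
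\item If $G$ is exceptional, then $p(\la)\le3$, except that $p(\la)=5$ for the weights $\omega_1+\omega_2$ and $\omega_2+\omega_6$ of $E_6$, and $p(\la)=7$ for the weight $\omega_1+\omega_7$ of $E_7$.
\end{enumerate}
\end{thm}

The bound $n$ is attained in types $A_n$, $C_n$ and $D_n$ whenever $n\ge5$ is prime.

The proof of Theorem \ref{MT} passes through characteristic zero. We sort the terms of the sum formula into groups, each of which is the Jantzen sum of a generalized Verma module for a finite-dimensional complex Lie algebra. Each group then has a nonnegative ``size'' that vanishes only when the group cancels completely. We choose a positive combination of these sizes that the Euler--Maclaurin formula evaluates exactly. Thus we never need to know which terms cancel.

Several ideas here come from earlier work. The sum formula for generalized Verma modules, and the reduction of their simplicity to maximal parabolic subalgebras, are due to Jantzen \cite{Jan77}. Xiao and Zhang \cite{XZ} have analyzed the cancellations in that formula. Moving a highest weight along the center of a Levi subalgebra until reducibility occurs is familiar from \cite{EHW}. Our splitting by powers of $p$ is modeled on the sum formula for quantum groups \cite{APW}, although we do not use that formula. The proof of Theorem \ref{least} follows the Levi subgroup method of \cite{GGN}.

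Among related results, a second proof of Gross's conjecture is in \cite{Jan17}, and a quantum analogue is treated in \cite{GGN2}. The set $R(\la)$ is known for modules of small dimension \cite{Lu} and for various special families, see for example \cite{PS,Ca}.

\section{Definitions and notation}

We number simple roots $\alpha_i$ and fundamental weights $\omega_i$ as in Bourbaki, and fix an inner product on $\EE$ invariant under the Weyl group $W$. Let $\Sigma\subseteq\Phi$ be a root subsystem. Its positive system is $\Sigma^+=\Sigma\cap\Phi^+$ unless we say otherwise. We write $W_\Sigma$ for its Weyl group and $\rho_\Sigma$ for the half-sum of $\Sigma^+$. For $y\in\EE$ put
\[
\alt_\Sigma(y)=\sum_{w\in W_\Sigma}\det(w)\,e^{wy}\in\ZZ[\EE],\qquad d_\Sigma(y)=\prod_{\beta\in\Sigma^+}\ip{y}{\beta^\vee}.
\]
A polynomial on $\EE$ that transforms under $W_\Sigma$ by $\det$ is called \emph{skew}. Every skew polynomial is the product of $d_\Sigma$ and an invariant polynomial.

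A \emph{term} for $\mu$ is a pair $(\alpha,m)$ with $\alpha\in\Phi^+$, $m\in\ZZ$ and $0<m<N_\alpha$. It satisfies
\begin{equation}\label{norm}
|\mu|^2-|\mu-m\alpha|^2=m(N_\alpha-m)|\alpha|^2 .
\end{equation}
Summing over the terms with $\alpha\in\Sigma$, we define
\[
J_\Sigma(\mu)=-\sum\alt_\Sigma(\mu-m\alpha),\qquad \varepsilon_\Sigma(\mu)=-\sum d_\Sigma(\mu-m\alpha).
\]
The terms with $\alpha\in\Psi$ contribute nothing to these sums, because $s_\alpha$ interchanges $\mu-m\alpha$ and $\mu-(N_\alpha-m)\alpha$. In particular $\varepsilon=\varepsilon_{\Pb}$.

\subsection*{The two sum formulas}
Put $x=\la+\rho$. In characteristic $p$, the Weyl module has a finite descending filtration by submodules $V^i$ such that $V^1$ is the radical and
\begin{equation}\label{JSF}
\alt_\Phi(\rho)\sum_{i>0}\ch V^i=-\sum_{\alpha\in\Phi^+}\ \sum_{0<b<\ip{x}{\alpha^\vee}}\nu_p(b)\,\alt_\Phi(x-b\alpha).
\end{equation}
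Here $\nu_p$ is the $p$-adic valuation. This holds for every $p$ and every split reductive group \cite[II.8.19]{Jan}.

Next take a complex reductive Lie algebra with root system $\Sigma$ in $\EE$, with any choice of positive roots. Take a standard parabolic subalgebra whose Levi factor has roots $\Psi$ and whose nilradical has roots $\Sigma_u$. Suppose $y\in\EE$ satisfies $\ip{y}{\gamma^\vee}\in\ZZ_{>0}$ for all $\gamma\in\Psi^+$. Then the generalized Verma module $M$ of highest weight $y-\rho_\Sigma$ has a finite descending filtration by submodules $M^i$ with
\begin{equation}\label{GVM}
\alt_\Sigma(\rho_\Sigma)\sum_{i>0}\ch M^i=\sum_{\alpha\in\Sigma_u,\ \ip{y}{\alpha^\vee}\in\ZZ_{>0}}\alt_\Psi(s_\alpha y).
\end{equation}
This is a consequence of \cite[Satz 2]{Jan77}, stated as a sum formula in \cite[Th.~3.2]{Xi}.

\section{Separating the powers of $p$}

\begin{lemma}\label{limit}
We have $\varepsilon_\Sigma(\mu)\ge0$, with equality if and only if $J_\Sigma(\mu)=0$.
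\end{lemma}

\begin{proof}
The component of $\mu$ orthogonal to $\Sigma$ only multiplies $J_\Sigma(\mu)$ by a unit. So we may work in $\RR\Sigma$, with the simply connected group whose root system is $\Sigma$.

For a large prime $\ell$, let $x_\ell$ be the weight obtained from $\ell\mu$ by rounding down its coordinates in the basis of fundamental weights. Then $x_\ell$ is strictly dominant, and $\ip{x_\ell/\ell}{\alpha^\vee}$ tends to $N_\alpha$ from below for $\alpha\in\Sigma^+$. Hence for large $\ell$ the inequalities $0<m\ell<\ip{x_\ell}{\alpha^\vee}$ and $0<m<N_\alpha$ have the same integer solutions, and all of these are less than $\ell$.

By \eqref{JSF} in characteristic $\ell$, there is therefore a module $M_\ell$ with
\[
\alt_\Sigma(\rho_\Sigma)\ch M_\ell=-\sum\alt_\Sigma(x_\ell-m\ell\alpha),
\]
the sum being over the terms for $\mu$ with $\alpha\in\Sigma$. Weyl's dimension formula gives
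\[
\ell^{-|\Sigma^+|}\dim M_\ell\longrightarrow\varepsilon_\Sigma(\mu)/d_\Sigma(\rho_\Sigma),
\]
so $\varepsilon_\Sigma(\mu)\ge0$.

Suppose that $\varepsilon_\Sigma(\mu)=0$. Fix $\xi\in\RR\Sigma$, and substitute $e^v\mapsto\exp(\sqrt{-1}\,\ip{v}{\xi}/\ell)$ in the formula for $\ch M_\ell$. The factor $\alt_\Sigma(\rho_\Sigma)$ becomes $O(\ell^{-|\Sigma^+|})$ by Weyl's denominator formula. The factor $\ch M_\ell$ has absolute value at most $\dim M_\ell=o(\ell^{|\Sigma^+|})$. The right side tends to the value of $J_\Sigma(\mu)$ under $e^v\mapsto\exp(\sqrt{-1}\,\ip{v}{\xi})$. This value is thus zero for all $\xi$, so $J_\Sigma(\mu)=0$.

For the converse, apply the linear map $e^v\mapsto d_\Sigma(v)/|W_\Sigma|$, which takes $J_\Sigma(\mu)$ to $\varepsilon_\Sigma(\mu)$.
\end{proof}

\begin{prop}\label{levels}
The module $V(\la)\ot k$ is irreducible if and only if $J_\Phi(x/q)=0$ for all $q=p,p^2,\dots$.
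\end{prop}

\begin{proof}
Since $\nu_p(b)$ counts the $q$ that divide $b$, formula \eqref{JSF} gives
\[
d_\Phi(\rho)\sum_{i>0}\dim V^i=\sum_q q^{|\Phi^+|}\,\varepsilon_\Phi(x/q).
\]
Now apply Lemma \ref{limit}.
\end{proof}

\begin{lemma}\label{WtoPsi}
If $\Psi\subseteq\Sigma$, then $J_\Sigma(\mu)=0$ if and only if $\sum\alt_\Psi(\mu-m\alpha)=0$, the sum being over the terms with $\alpha\in\Sigma$.
\end{lemma}

\begin{proof}
An element of $W$ preserves the coset $\mu+\ZZ\Phi$ exactly when it lies in $W_\Psi$ \cite[Th.~3.4]{Hum}. So for $\nu$ in this coset, $\alt_\Psi(\nu)$ is the part of $\alt_\Sigma(\nu)$ supported on the coset. This proves one implication. The other follows from the identity
\[
\alt_\Sigma(\nu)=\sum_{w\in W_\Sigma/W_\Psi}\det(w)\,w\alt_\Psi(\nu).\qedhere
\]
\end{proof}

\section{Reduction to generalized Verma modules}

From now on we write $d=d_\Psi$, so that $d(\mu)>0$. Call a term $(\alpha,m)$ \emph{outer} if $\alpha\notin\Pb$, and put
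\[
S(\mu)=\sum_{(\alpha,m)\text{ outer}}\frac{N_\alpha-m}{j_\alpha}\,d(\mu-m\alpha).
\]
The summands may have either sign. Nevertheless we have the following.

\begin{prop}\label{positive}
We have $S(\mu)\ge0$, with equality if and only if
\[
\sum_{(\alpha,m)\text{ outer}}\alt_\Psi(\mu-m\alpha)=0.
\]
\end{prop}

\begin{proof}
Let $\pi$ be the orthogonal projection of $\EE$ onto $\Psi^\perp$. To an outer term we attach a unit vector and a positive number,
\[
u=\frac{\pi(\alpha^\vee)}{|\pi(\alpha^\vee)|},\qquad \tau=\frac{N_\alpha-m}{|\pi(\alpha^\vee)|}.
\]
Put $\nu=\mu-m\alpha$. By \eqref{norm},
\[
u=\frac{\pi(\mu-\nu)}{|\pi(\mu-\nu)|},\qquad \tau=\frac{|\mu|^2-|\nu|^2}{2|\pi(\mu-\nu)|}.
\]
So $(u,\tau)$ depends only on the $W_\Psi$-orbit of $\nu$. Group the outer terms according to $(u,\tau)$. The sums of $\alt_\Psi(\mu-m\alpha)$ over different groups then have disjoint supports.

The vector $\pi(\alpha^\vee)/j_\alpha$ is the shortest nonzero vector of the lattice $\pi(\ZZ\Phi^\vee)$ on the ray through $u$. Hence the coefficient $(N_\alpha-m)/j_\alpha=\tau|\pi(\alpha^\vee)|/j_\alpha$ is a positive constant on each group. It therefore suffices to show that, on each group, $\sum d(\mu-m\alpha)\ge0$, with equality if and only if $\sum\alt_\Psi(\mu-m\alpha)=0$.

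Fix $(u,\tau)$ and put
\[
y=\mu-\tau u,\qquad \Sigma=\{\alpha\in\Phi\cap(\RR\Psi+\RR u):\ip{y}{\alpha^\vee}\in\ZZ\}.
\]
Then $\Sigma$ is a root system and $\Sigma\cap u^\perp=\Psi$. Let $\Sigma_u=\{\alpha\in\Sigma:\ip{u}{\alpha}>0\}$, and give $\Sigma$ the positive system $\Psi^+\cup\Sigma_u$.

The terms in our group are exactly the pairs $(\alpha,m)$ with $\alpha\in\Sigma_u$ and $m=\ip{y}{\alpha^\vee}>0$. For such a pair, $\mu-m\alpha=s_\alpha y+\tau u$. Consequently the sum of $\alt_\Psi(\mu-m\alpha)$ over the group is $e^{\tau u}$ times the right side of \eqref{GVM}, and $d(\mu-m\alpha)=d(s_\alpha y)$. If $M^1=0$, both sums over the group vanish.

Suppose that $M^1\ne0$, so that the sum of alternants is nonzero. Rewrite \eqref{GVM} as
\[
\prod_{\alpha\in\Sigma_u}(1-e^{-\alpha})\sum_{i>0}\ch M^i=e^{\rho_\Psi-\rho_\Sigma}\sum_{(\alpha,m)}\frac{\alt_\Psi(s_\alpha y)}{\alt_\Psi(\rho_\Psi)}.
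\]
Each quotient on the right is zero or, up to sign, the character of a finite-dimensional irreducible module for the Levi factor. Substitute $e^v\mapsto t^{-\ip{u}{v}}$ with $0<t<1$, and let $t\to1$. The right side tends to $\sum d(s_\alpha y)/d(\rho_\Psi)$.

Let $\mathfrak n^-$ be the opposite nilradical. The module $M$ is free over the domain $U(\mathfrak n^-)$, so a nonzero weight vector of $M^1$ generates a free $U(\mathfrak n^-)$-submodule. Hence the left side is at least $t^a$ for some real $a$. It follows that $\sum d(s_\alpha y)\ge d(\rho_\Psi)>0$.
\end{proof}

\section{Evaluation of the weighted sum}

For $\alpha\in\Phi\setminus\Pb$, $y\in\EE$ and $t\in\RR$, put
\[
g_\alpha(y,t)=(\ip{y}{\alpha^\vee}-t)\,d(y-t\alpha).
\]
This is a homogeneous polynomial in $(y,t)$ of degree $\deg d+1$. For $w\in W_\Psi$ it satisfies
\begin{equation}\label{symm}
g_{w\alpha}(wy,t)=\det(w)\,g_\alpha(y,t),\qquad g_{-\alpha}(y,t)=-g_\alpha(y,-t).
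\end{equation}

\subsection*{The constants}
Let $O$ be a $W_\Psi$-orbit in $\Phi\setminus\Pb$. The quantities $j_\alpha$, $\kappa_\alpha$, $\pi(\alpha^\vee)$ and $\{N_\alpha\}$ are constant on $O$. The polynomial $\sum_{\beta\in O}d(s_\beta y)$ is skew of the same degree as $d$, so it is a constant multiple of $d(y)$. For $\alpha\in O$ we define
\begin{equation}\label{c.def}
c_\alpha=\frac1{|O|}\sum_{\beta\in O}\frac{d(s_\beta y)}{d(y)},
\end{equation}
which may be evaluated at $y=\rho_\Psi$, say. Note that $c_{-\alpha}=c_\alpha$.

For the same reason,
\[
Q(y)=\frac1{d(y)}\sum_{\alpha\in\Phi\setminus\Pb}\frac1{2j_\alpha}\int_0^{\ip{y}{\alpha^\vee}}g_\alpha(y,t)\,dt
\]
is a $W_\Psi$-invariant quadratic form. Decompose $y=y_0+y_1+\dots+y_r$ as we did $\mu$. Invariance shows that $Q(y)=Q(y_0)+\sum_i a_i|y_i|^2$, where
\begin{equation}\label{a.def}
a_i=\frac{Q(\rho_\Psi+\rho_{\Psi_i})-Q(\rho_\Psi)}{3|\rho_{\Psi_i}|^2}.
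\end{equation}

Translating $y$ by $z\in\Psi^\perp$ does not change $d(y-t\alpha)$. So the second derivative in the direction $z$ of the integral for $\alpha$ is $\ip{z}{\alpha^\vee}^2d(s_\alpha y)$. Summing over orbits, we obtain
\begin{equation}\label{Q}
Q(y)=\sum_i a_i|y_i|^2+\sum_{\alpha\in\Phi^+\setminus\Pb}\frac{c_\alpha}{2j_\alpha}\ip{y_0}{\alpha^\vee}^2 .
\end{equation}

\begin{prop}\label{EM}
We have $S(\mu)=d(\mu)\,\delta(\mu)$.
\end{prop}

\begin{proof}
Let $B_h(t)$ be the Bernoulli polynomials, and put $\Bb_h(t)=B_h(\{t\})$. Take $\alpha\in\Phi^+\setminus\Pb$ and write $g=g_\alpha(\mu,\cdot\,)$. Since $N_\alpha\notin\ZZ$, the Euler--Maclaurin formula for the polynomial $g$ reads
\[
\sum_{0<m<N_\alpha}g(m)=\int_0^{N_\alpha}g(t)\,dt+\sum_{h\ge1}T_h(\alpha),
\]
where
\[
T_h(\alpha)=\frac{(-1)^h}{h!}\Bigl(\Bb_h(N_\alpha)\,g^{(h-1)}(N_\alpha)-B_h(0)\,g^{(h-1)}(0)\Bigr).
\]
We divide by $j_\alpha$ and sum over $\alpha$ to get $S(\mu)$. As $g(N_\alpha)=0$, we have $T_1(\alpha)=-\frac12N_\alpha d(\mu)$.

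The integral and the expressions $T_h(\alpha)$ make sense for negative roots too. The integral, and each $T_h(\alpha)$ with $h\ge2$, is unchanged when $\alpha$ is replaced by $-\alpha$. This follows from \eqref{symm}, the identity $\Bb_h(-N_\alpha)=(-1)^h\Bb_h(N_\alpha)$, and the vanishing of $B_h(0)$ for odd $h\ge3$. For these expressions we may therefore replace the sum over $\Phi^+\setminus\Pb$ by half of the sum over $\Phi\setminus\Pb$, and compute one orbit $O$ at a time. The integrals contribute $d(\mu)Q(\mu)$.

For $h\ge3$, consider the two polynomials
\[
\sum_{\alpha\in O}(\partial_t^{h-1}g_\alpha)(y,0)\qquad\text{and}\qquad\sum_{\alpha\in O}(\partial_t^{h-1}g_\alpha)(y,\ip{y}{\alpha^\vee}).
\]
They are skew by \eqref{symm}, and have degree less than $\deg d$, so they vanish. Since $\Bb_h(N_\alpha)$ is constant on $O$, we get $\sum_{\alpha\in O}T_h(\alpha)=0$.

For $h=2$, we have $g'(N_\alpha)=-d(s_\alpha\mu)$ and
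\[
-g'(0)=d(\mu)\Bigl(1+\sum_{\gamma\in\Psi^+}\frac{N_\alpha\ip{\alpha}{\gamma^\vee}}{N_\gamma}\Bigr).
\]
Pair $\alpha$ with $s_\gamma\alpha$, and use $N_\alpha-N_{s_\gamma\alpha}=\ip{\gamma}{\alpha^\vee}N_\gamma$. This gives
\[
\sum_{\alpha\in O}N_\alpha\ip{\alpha}{\gamma^\vee}=\tfrac12N_\gamma\sum_{\alpha\in O}\ip{\alpha}{\gamma^\vee}\ip{\gamma}{\alpha^\vee}.
\]
Together with \eqref{c.def}, it follows that
\[
\sum_{\alpha\in O}T_2(\alpha)=d(\mu)\sum_{\alpha\in O}\Bigl(\frac{\kappa_\alpha}{12}-\frac{c_\alpha}2\Bb_2(N_\alpha)\Bigr).
\]
Adding the contributions and using \eqref{Q} yields \eqref{delta}.
\end{proof}

\section{Proof of Theorem \ref{MT}}

Nonnegativity follows from Lemma \ref{limit} and Propositions \ref{positive} and \ref{EM}.

By Lemma \ref{WtoPsi}, we have $J_\Phi(\mu)=0$ if and only if the sum of $\alt_\Psi(\mu-m\alpha)$ over all terms is zero. Now $\pi(\mu-m\alpha)=\pi(\mu)$ exactly when $\alpha\in\Pb$, and $\pi$ is $W_\Psi$-invariant. So the sum vanishes if and only if its outer part and its remaining part both vanish.

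The outer part vanishes exactly when $\delta(\mu)=0$, by Propositions \ref{positive} and \ref{EM}. The remaining part vanishes exactly when $\varepsilon(\mu)=0$, by Lemmas \ref{WtoPsi} and \ref{limit} with $\Sigma=\Pb$. Proposition \ref{levels} now gives (b).

Suppose that $p$ is good and $\mu=x/q$. Then $p$ is also good for $\Phi^\vee$, in which $\Psi^\vee$ is a closed subsystem. So $\ZZ\Phi^\vee/\ZZ\Psi^\vee$ has no $p$-torsion \cite[I.4.3]{SpSt}. For $\alpha\in\Pb$ there is thus an integer $f$ prime to $p$ with $f\alpha^\vee\in\ZZ\Psi^\vee$. Both $fN_\alpha$ and $qN_\alpha$ are integers, so $\alpha\in\Psi$. Hence $\Pb=\Psi$ and $\varepsilon(\mu)=0$. This proves (a).\hfill\qed

\section{Proof of Theorem \ref{least}}

If the Weyl module of highest weight $\la$ for a standard Levi subgroup is reducible in characteristic $p$, then $p\in R(\la)$ \cite[Th.~3.1]{GGN}. We use this throughout, together with the following facts recorded in \cite[\S\S1, 4--6]{GGN}.
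\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item For $A_1$ and $c\ge2$, the set $R(c\omega_1)$ contains $2$ or $3$.
\item For $l\ge2$, the primes dividing $l+1$ lie in $R(\omega_1+\omega_l)$ for $A_l$. The set $R(\omega_1+\omega_l)$ for $B_l$ consists of the primes dividing $2l+1$. The set $R(\omega_2)$ for $C_l$ consists of the primes dividing $l$.
\item The prime $2$ lies in $R(\omega_1)$ for $B_l$ and $E_7$, and in $R(\omega_2)$ for $D_l$. The prime $3$ lies in $R(\omega_2)$ for $E_6$ and in $R(\omega_4)$ for $F_4$.
\item For $G_2$, the weights $\omega_1$, $\omega_2$ and $\omega_1+\omega_2$ have $p(\la)\le3$.
\end{enumerate}
Four further weights need attention.

\begin{lemma}\label{four}
For $B_l$ with $l\ge3$, every prime dividing $l$ lies in $R(\omega_2+\omega_l)$. The prime $2$ lies in $R(\omega_2+\omega_3)$ for $C_3$, and in both $R(\omega_2+\omega_6)$ and $R(\omega_1+\omega_2)$ for $E_7$.
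\end{lemma}

\begin{proof}
For $B_l$, in the usual coordinates, $x=(l+1,l,l-2,\dots,1)$. We list the points $x-b\alpha$ in \eqref{JSF} that are conjugate to $\omega_l+\rho=(l,l-1,\dots,1)$, with the sign of the conjugating element. The first coordinate must change, and one finds
\[
\begin{array}{c|ccc}
\alpha&e_1&e_1+e_2&e_1+e_l\\ \hline
b\text{ with sign }+&2l&1&2\\
b\text{ with sign }-&2&2l&l
\end{array}
\]
So $\alt_\Phi(\omega_l+\rho)$ has coefficient $\nu_p(l)$ in \eqref{JSF}.

For $C_3$ in characteristic $2$, the simple module $L(\omega_3)$ is the $8$-dimensional spin module. Hence $\dim L(\omega_2+\omega_3)\le14\cdot8$, whereas $\dim V(\omega_2+\omega_3)=126$.

For $E_7$ we write a root as its string of coefficients and use Proposition \ref{levels}. By \eqref{norm}, the points $x-b\alpha$ can only cancel when they have the same value of $b(\ip{x}{\alpha^\vee}-b)$.

Let $\la=\omega_2+\omega_6$ and $q=16$. The only point with $q\mid b$ and value $16$ comes from $b=16$ and the unique root with $\ip{x}{\alpha^\vee}=17$, namely $\alpha=1223221$. It is conjugate to $x-\alpha=\omega_5+\rho$, which is regular. So $J_\Phi(x/16)\ne0$.

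Let $\la=\omega_1+\omega_2$ and $q=8$, and consider the value $32$. Then $(b,\ip{x}{\alpha^\vee})$ is $(16,18)$ or $(8,12)$. In either case $x-b\alpha$ is singular exactly when some root $\gamma$ has $\ip{\alpha}{\gamma^\vee}=1$ and $\ip{x}{\gamma^\vee}=\ip{x}{\alpha^\vee}-b$. In the first case $\alpha=1224321$, and we may take $\gamma=0001100$. In the second case $\alpha$ is $1123210$, $1112221$ or $1122211$, and the roots with $\ip{x}{\gamma^\vee}=4$ are
\[
0011110,\quad 0001111,\quad 1011000,\quad 0111000,\quad 0101100 .
\]
The first two of these serve for the first two choices of $\alpha$, respectively. The root $1122211=\omega_3-\omega_4+\omega_5-\omega_6+\omega_7$ is orthogonal to all five. Exactly one regular point remains, so $J_\Phi(x/8)\ne0$.
\end{proof}

\subsection*{Reductions}
By (i), we may assume that $\la=\sum_{i\in I}\omega_i$ for a set $I$ of nodes. Call two nodes of $I$ \emph{consecutive} if the path joining them contains no other node of $I$. If that path has type $A_l$, then every prime dividing $l+1$ lies in $R(\la)$, by (ii).

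\subsection*{Types $A_n$ and $D_n$}
If $|I|\ge2$, some consecutive pair spans a path of type $A_l$ with $l\le n-1$, except for $\omega_1+\omega_n$ in type $A_n$. Hence $p(\la)\le n$ outside that case. A non-minuscule fundamental weight of $D_n$ restricts to $\omega_2$ on a Levi subgroup of type $D$, so it has $p(\la)=2$.

\subsection*{Type $B_n$}
If $n\notin I$, then $\la$ restricts to $\omega_1$ on a Levi subgroup of type $B$, so $p(\la)=2$. If $I$ has two nodes other than $n$, then $p(\la)\le n$. If $I=\{i,n\}$ with $i\ge2$, apply Lemma \ref{four} to the Levi subgroup of type $B_{n-i+2}$ to get $p(\la)\le n$. The case $I=\{1,n\}$ is in (ii).

\subsection*{Type $C_n$, $n\ge3$}
If $I$ has two nodes other than $n$, then $p(\la)\le n$. If $I=\{i\}$ with $i\ge2$, then $\la$ restricts to $\omega_2$ on $C_{n-i+2}$. If $I=\{i,n\}$, then $\la$ restricts to $\omega_2$ on $C_2$ or to $\omega_2+\omega_3$ on $C_3$. In each case $p(\la)\le n$.

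\subsection*{Types $G_2$ and $F_4$}
Type $G_2$ is (iv). For $F_4$, suppose first that $3\notin I$. Then either $\la=\omega_4$, or $\la$ restricts to $\omega_1$ on $B_2$ or $B_3$. If $3\in I$, then either $4\in I$ and we have a consecutive pair of type $A_2$, or $\la$ restricts to $\omega_2$ or $\omega_2+\omega_3$ on $C_3$. In each case $p(\la)\le3$.

\subsection*{Type $E_n$}
Suppose that neither $2$ nor $3$ lies in $R(\la)$. Consecutive nodes are then at distance $3$ or $5$. So no two nodes of $I$ are at distance $1$, $2$ or $4$.

If $I$ contained $3$, $4$ or $5$, then $\la$ would restrict to $\omega_2$ on a Levi subgroup of type $D_4$ or $D_5$, contrary to (iii). Suppose that $I$ contains a node $i$ with $6\le i<n$. Then $\la$ restricts to $\omega_2$ on the Levi subgroup of type $D$ with nodes $2,\dots,i+1$, unless $i=6$ and $2\in I$. In that last case it restricts to $\omega_2+\omega_6$ on $E_7$, contrary to Lemma \ref{four}. Hence $I\subseteq\{1,2,n\}$.

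For $E_6$, the nodes $1$ and $6$ are at distance $4$, and $I\ne\{2\}$ by (iii). The non-minuscule possibilities are $\{1,2\}$ and $\{2,6\}$.

For $E_7$, the nodes $2$ and $7$ are at distance $4$. The set $\{2\}$ is excluded by restriction to $E_6$, the set $\{1\}$ by (iii), and $\{1,2\}$ by Lemma \ref{four}. The only non-minuscule possibility is $\{1,7\}$.

For $E_8$, restriction to $E_7$ now gives $I\subseteq\{8\}$.

\subsection*{The exact values}
Let $\Phi$ be simply laced, with $|\alpha|^2=2$. By \eqref{JSF} and \eqref{norm}, every prime in $R(\la)$ divides
\[
\tfrac12\bigl(|\la+\rho|^2-|\nu+\rho|^2\bigr)
\]
for some dominant $\nu<\la$. Here are all such $\nu$ in the cases that we need.
\[
\begin{array}{c|c|c|c}
\Phi&\la&\nu&\text{values}\\ \hline
E_6&\omega_1+\omega_2&\omega_5,\ \omega_1&5,\ 13\\
E_7&\omega_1+\omega_7&\omega_2,\ \omega_7&7,\ 19\\
A_n&\omega_1+\omega_n&0&n+1\\
A_n&\omega_1+\omega_{n-1}&\omega_n&n\\
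D_n&\omega_1+\omega_n&\omega_{n-1}&n
\end{array}
\]
In each row, the prime factors of the first value do lie in $R(\la)$, by the path joining the two nodes of $I$. The weight $\omega_2+\omega_6$ of $E_6$ is symmetric to $\omega_1+\omega_2$. This completes the proof of Theorem \ref{least}. The last two rows, and (ii) for $C_n$, also show that the bound $n$ is attained when $n\ge5$ is prime.\hfill\qed

\section{Complements to Theorem \ref{MT}}\label{comp.sec}

\subsection*{Two examples}
Here we allow $\mu$ to be any regular point of $\EE$, taking the positive system for which it is dominant. This amounts to writing $|N_\alpha|$ for $N_\alpha$ in \eqref{delta}. We normalize $|\alpha|^2=2$.

\begin{eg}
Let $\Phi=D_4$ and $\Psi=\{\pm\gamma_1,\pm\gamma_2,\pm\gamma_3\}$, of type $A_1^3$. Let $\beta$ be a root orthogonal to $\Psi$, and put $k_i=N_{\gamma_i}$ and $2s=N_\beta$. Up to sign, the roots outside $\Psi$ are $\beta$ and the eight roots $\frac12(\beta\pm\gamma_1\pm\gamma_2\pm\gamma_3)$. The triple $(j_\alpha,c_\alpha,\kappa_\alpha)$ is $(2,1,1)$ for $\beta$ and $(1,\frac14,\frac52)$ for the others, and $a_i=\frac56$. Thus
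\begin{align*}
\delta(\mu)={}&\tfrac5{12}(k_1^2+k_2^2+k_3^2)+2s^2-\Bb_2\bigl(s+\tfrac{k_1+k_2+k_3}2\bigr)-\tfrac14\Bb_2(2s)\\
&-\tfrac12\sum_{\pm,\pm,\pm}\bigl|s+\tfrac{\pm k_1\pm k_2\pm k_3}2\bigr|-\tfrac12|s|+\tfrac{41}{24}.
\end{align*}
For the adjoint module and $q=3$, we have $k_i=1$ and $s=\frac56$, and the formula gives $\delta=0$. In this case \eqref{JSF} contains two nonzero terms, coming from different roots, which cancel.
\end{eg}

\begin{eg}
Let $\Phi=E_7$ and $\Psi=E_6$. Up to sign, the roots outside $\Psi$ form one orbit $O$ of size $27$, with $j_\alpha=1$ and $\kappa_\alpha=9$. On $O$, both $s=\ip{\mu_0}{\alpha^\vee}$ and $t=\{N_\alpha\}$ are constant. We claim that
\[
\delta(\mu)=\tfrac13|\mu_1|^2+\tfrac32\bigl(s^2-\Bb_2(t)\bigr)-\tfrac12\sum_{\alpha\in O}|N_\alpha|+\tfrac{81}4 .
\]
The two constants can be found without integrating. Take $\mu_1=\rho_\Psi$ and a small $s>0$. A $\Psi$-regular point $\mu-m\alpha$ would then be longer than $\mu$, contrary to \eqref{norm}. So $\delta(\mu)=0$ by Proposition \ref{EM}. The values of $\ip{\rho_\Psi}{\alpha^\vee}$ on $O$ are $-8,\dots,8$, then $-4,\dots,4$, and $0$. Therefore
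\[
78a_1+\tfrac{27}2c_\alpha\bigl(s-\tfrac16\bigr)-46-\tfrac32s+\tfrac{81}4=0
\]
for all small $s>0$. This gives $27c_\alpha=3$ and $a_1=\frac13$.
\end{eg}

\subsection*{The extra condition in classical types}
The number $\varepsilon(\mu)$ is a positive combination of the numbers $\varepsilon_\Sigma(\mu)$, where $\Sigma$ runs over the components of $\Pb$. By Lemma \ref{limit}, it vanishes exactly when every $J_\Sigma(\mu)$ does.

If $\Sigma\subseteq\Psi$ there is nothing to check. Otherwise $\Psi\cap\Sigma$ is a proper subsystem of $\Sigma$ of full rank. This cannot happen in type $A$. In types $B$, $C$ and $D$, it forces the usual coordinates of the projection of $\mu$ to $\RR\Sigma$ to lie in $\frac12\ZZ$.

In that situation, let $X$ and $Y$ be the sets of integers and of non-integers among the absolute values of these coordinates. Call $h\in\frac12\ZZ$ a \emph{hole} if $|h|\notin X\cup Y$ and, in types $B$ and $C$, also $h\ne0$.

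\begin{prop}\label{classical}
We have $J_\Sigma(\mu)=0$ if and only if the following three conditions hold.
\begin{enumerate}
\item There are no $a\in\pm X$, $b\in\pm Y$ and $m\in\ZZ$ with $0<m<a+b$ for which both $a-m$ and $b-m$ are holes.
\item Let $a\in X$, and let $h$ be a hole with $|h|<a$ and $a-h$ an odd integer. In type $D$, we have $\frac{a-h}2\notin Y$. In types $B$ and $C$, we have $\frac{a-h}2\in Y$ if and only if $\frac{a+h}2\in Y$.
\item Let $b\in Y$, and let $h$ be a hole with $|h|<b$ and $b-h$ an even integer. Then $\frac{b-h}2\in X$ in type $C$, and $\frac{b-h}2\notin X$ in types $B$ and $D$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Lemma \ref{WtoPsi}, applied within the root system $\Sigma$. The subsystem $\Psi\cap\Sigma$ has type $B\times B$, $C\times D$ or $D\times D$, with the first factor acting on the integer coordinates.

A term with $\alpha\notin\Psi$ replaces a pair of signed coordinates $a\in\pm X$ and $b\in\pm Y$ by $a-m$ and $b-m$, where $0<m<a+b$. In type $C$ it may instead replace $b\in Y$ by $b-2m$, where $0<m<b$. The result is regular exactly when each new entry is a hole or the negative of the old entry, and at least one new entry must then be a hole. So a regular term changes both $X$ and $Y$, only $X$, or only $Y$. These three kinds correspond to (1), (2) and (3).

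Two terms that give conjugate regular points have the same absolute values in the same positions, so they differ by sign changes. In type $D$, the sign changes in $W_\Psi$ have determinant $1$. Hence nothing cancels, and the three conditions say that there are no regular terms.

Now assume type $B$ or $C$. For a term of the first kind, the old and new absolute values of the non-integer coordinate allow two values of $m$, of opposite parity. Those of the integer coordinate determine the parity of $m$. So they determine $m$, and then the root. Such terms therefore never cancel.

A term of the second kind takes $(a,b)$ to $(h,-b)$, with $b=\frac{a-h}2$. Its only possible partner is the term with $-h$ in place of $h$. When both exist, they differ by three sign changes and cancel.

A term of the third kind takes $b$ to $h$, where $h$ is determined by $|h|$ because $b-h$ is even. One such term, which also negates $a=\frac{b-h}2$, exists exactly when $a\in X$. In type $B$ there is no other. In type $C$ there is always one more, coming from a long root, and the two differ by one sign change.
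\end{proof}

\subsection*{Further directions}
Theorem \ref{MT} and Proposition \ref{classical} leave one situation in which a sum over terms must still be evaluated. This is when $p$ is bad and $\Pb$ has a component $\Sigma$ of exceptional type that is not contained in $\Psi$. The projection of $\mu$ to $\RR\Sigma$ is then a vertex of an alcove, and its order modulo the weight lattice of $\Sigma$ is $2$, $3$, $4$ or $5$. It would be desirable to list the vertices at which $J_\Sigma$ vanishes. We have not done so.

\begin{thebibliography}{GGN2}

\bibitem[APW]{APW} H.H. Andersen, P. Polo, and K. Wen, \emph{Representations of quantum algebras}, Invent. Math. \textbf{104} (1991), 1--59.

\bibitem[Ca]{Ca} M. Cavallin, \emph{Structure of certain Weyl modules for the Spin groups}, arXiv:1704.01803.

\bibitem[EHW]{EHW} T. Enright, R. Howe, and N. Wallach, \emph{A classification of unitary highest weight modules}, in: Representation theory of reductive groups, Progr. Math. 40, Birkh\"auser, 1983, 97--143.

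\bibitem[GGN]{GGN} S. Garibaldi, R.M. Guralnick, and D.K. Nakano, \emph{Globally irreducible Weyl modules}, J. Algebra \textbf{477} (2017), 69--87.

\bibitem[GGN2]{GGN2} S. Garibaldi, R.M. Guralnick, and D.K. Nakano, \emph{Globally irreducible Weyl modules for quantum groups}, arXiv:1612.03118.

\bibitem[Hu]{Hum} J.E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Amer. Math. Soc., 2008.

\bibitem[J77]{Jan77} J.C. Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. \textbf{226} (1977), 53--65.

\bibitem[J03]{Jan} J.C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[J17]{Jan17} J.C. Jantzen, \emph{Maximal weight composition factors for Weyl modules}, Canad. Math. Bull. \textbf{60} (2017), 762--773.

\bibitem[L\"u]{Lu} F. L\"ubeck, \emph{Small degree representations of finite Chevalley groups in defining characteristic}, LMS J. Comput. Math. \textbf{4} (2001), 135--169.

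\bibitem[PS]{PS} A.A. Premet and I.D. Suprunenko, \emph{The Weyl modules and the irreducible representations of the symplectic group with the fundamental highest weights}, Comm. Algebra \textbf{11} (1983), 1309--1342.

\bibitem[SS]{SpSt} T.A. Springer and R. Steinberg, \emph{Conjugacy classes}, in: Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem[Xi]{Xi} W. Xiao, \emph{Jantzen coefficients and blocks of category $\mathcal O^{\mathfrak p}$}, arXiv:2004.08756.

\bibitem[XZ]{XZ} W. Xiao and A. Zhang, \emph{Jantzen coefficients and simplicity of generalized Verma modules}, arXiv:2004.08755.

\end{thebibliography}

\end{document}
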